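\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bone}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Exact Threshold for Tightness of LP\\ on Random Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the edge-based linear programming (LP) relaxation of the maximum weight independent set problem is tight on sparse random graphs. For exponential weights, Sanghavi and Shah showed that the LP optimum is integral on all but $o(n)$ nodes of $G(n,c/n)$ if $c\le 2e$, and of a random $r$-regular graph if $r\le4$. We prove that these ranges are exact, and find the limiting fraction of fractional nodes for every $c$ and $r$. Above the threshold the integrality gap is linear in $n$. Strictly below it the expected number of fractional nodes is bounded, and LP is exactly tight with an explicit limiting probability. A main tool is a set of identities, valid on every finite graph, that express the LP with exponential weights through the unweighted LP on a random half of the nodes. For every atomless weight distribution of finite mean, we also give a necessary and sufficient condition for the integrality gap to be $o(n)$.
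\end{abstract}

\section{Introduction}

Given a graph whose nodes carry nonnegative weights, the maximum weight independent set (MWIS) problem asks for pairwise non-adjacent nodes of largest total weight. The problem is NP-hard. Its simplest LP relaxation gives each node a mass in $[0,1]$, and requires the two masses on each edge to sum to at most one. The nodes that receive mass $0$ or $1$ at the optimum are decided correctly \cite{NT}. The number of fractional nodes therefore measures how much of the problem LP leaves unsolved.

Sanghavi and Shah \cite{SS} studied this number for i.i.d.\ exponential weights. They proved that it is $o(n)$ on the Erd\H{o}s--R\'enyi graph $G(n,c/n)$ for $c\le2e$, and on the random regular graph $G(n,r)$ for $r\le4$. Their proof rests on convergence of max-product belief propagation, which is only a sufficient condition. It gives no information once max-product oscillates, and it does not say how often LP is exactly tight.

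In this paper we answer both questions for all $c$ and $r$. We then drop the exponential hypothesis and characterize the weight distributions for which the integrality gap is sublinear. The exponential case has a simple explanation: on any graph, exponential weights act on LP like deleting each node with probability $\frac12$. This halves the mean degree, and turns the Karp--Sipser threshold $e$ into $2e$.

\subsection{Related Work}

We review work on independent sets in random graphs first, and then the tools that we borrow.

Gamarnik, Nowicki and \'Swirszcz \cite{GNS} showed that, for exponential weights, the squared max-product recursion on the limiting tree has a unique fixed law exactly when $c\le2e$ or $r\le4$. They computed the weight of the MWIS in that range. The link from max-product to LP is due to Sanghavi and Shah \cite{SS}; see also \cite{SSW}. Non-uniqueness on the tree does not itself make LP fractional. Random bipartite graphs have the same local limits, and on them LP is always tight. We know of no earlier proof that LP fails above these thresholds.

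Without weights, the relevant transition is that of leaf removal at $c=e$ \cite{KS,AFP}. Below it the leaf-removal core consists of a few cycles, which give Poisson corrections to quantities such as the rank \cite{AFP,GKSS}. Our subcritical result is a weighted counterpart of this picture. Takabe and Hukushima \cite{TH} used the non-rigorous replica method to predict the value of the unweighted LP and its fraction of half-integers.

Limits of matching numbers on locally tree-like graphs were found by Bordenave, Lelarge and Salez \cite{BLS}. Leconte, Lelarge and Massouli\'e \cite{LLM} extended them to integer capacities. Our formula for the \emph{value} of LP is a routine consequence of \cite{LLM}. Our upper bound on the MWIS is the replica symmetric bound of the interpolation method \cite{FL,BGT}. We prove it for random weights by the random-walk scheme of Salez \cite{Sal} and of Lelarge and Oulamara \cite{LO}. We also use stationary recursions on trees \cite{AB} and the mass transport principle \cite{AL}.

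Exact finite formulas are known for assignment with exponential \emph{edge} costs \cite{Was}, and lattice points of certain bipartite edge polytopes can be counted through matchable node sets \cite{OT}. The identities of Section~\ref{sec:any} are similar in spirit, but we have not found them in the literature.

\subsection{Our Contributions and Paper Organization}

Let $L$ and $I$ be the optimal values of LP and MWIS. With atomless i.i.d.\ weights the LP optimum $x^*$ is almost surely unique and half-integral. Let $H=\{i:x^*_i=\frac12\}$, so that $L=I$ exactly when $H=\emptyset$. Put
\[
\begin{array}{llll}
G(n,c/n): & \kappa=c,\quad & f(q)=e^{-cq},\quad & h(q)=\frac12e^{-cq},\\[3pt]
G(n,r): & \kappa=r, & f(q)=(1-q)^r, & h(q)=\frac12(1-q)^{r-1}.
\end{array}
\]
On $[0,\frac12]$, let $q_0$ be the fixed point of $h$, and let $q_-\le q_+$ be the smallest and largest fixed points of $h\circ h$. Let $\lambda=|h'(q_0)|$. For $G(n,c/n)$ this means $\lambda e^\lambda=c/2$. Our main result is the following.

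\begin{theorem}\label{thm:main}
Let $G$ be $G(n,c/n)$ with $c>0$, or $G(n,r)$ with $r\ge2$, and let the weights be i.i.d.\ exponential of mean $1$. Then, in probability,
\[
\frac{|H|}n\to f(q_-)-f(q_+),\qquad \frac Ln\to\frac{f(q_-)+f(q_+)}2+\kappa q_-q_+ .
\]
\begin{enumerate}
\item[(a)] If $c<2e$ or $r\le4$, then $\lambda<1$, $\E|H|=O(1)$, and
\[
\Pr(L=I)\to e^{\lambda}\sqrt{\frac{1-\lambda}{1+\lambda}} .
\]
\item[(b)] If $c=2e$, then $|H|/n\to0$ but $\Pr(L=I)\to0$.
\item[(c)] If $c>2e$ or $r\ge5$, then the limit of $|H|/n$ is positive, and for some $\delta>0$ we have $L-I\ge\delta n$ with high probability.
\end{enumerate}
\end{theorem}

For example, LP is exactly tight with limiting probability about $0.818$ for $r=3$ and $0.584$ for $r=4$. For $r=5$ about $34.8\%$ of the nodes are fractional. In case (a), solving LP and searching $H$ exhaustively finds the exact MWIS in polynomial time with high probability.

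Two more general results lie behind the theorem.
\begin{enumerate}
\item On an \emph{arbitrary} finite graph with exponential weights, we give exact formulas for $\E L$, for the law of each $x_i^*$, and for $\Pr(L=I)$. This is Theorem~\ref{thm:any}.
\item On the random graphs above with an \emph{arbitrary} atomless weight law of finite mean, the gap $L-I$ is $o(n)$ if and only if a fixed point of the max-product recursion maximizes an explicit functional among its two-cycles. This is Theorem~\ref{thm:gen}.
\end{enumerate}
We do not determine the order of $|H|$ at $c=2e$. For non-exponential weights we do not determine the limit of $|H|/n$ in general.

Section~\ref{sec:prelim} collects preliminaries and Section~\ref{sec:any} proves the identities. Section~\ref{sec:random} states the results for random graphs, which are proved in the appendix.

\section{Preliminaries: MWIS, LP relaxation and max-product}\label{sec:prelim}

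Let $G=(V,E)$ be a finite graph with weights $w_i\ge0$, and let $\cN(i)$ be the neighbors of $i$. We allow parallel edges and loops. A loop counts twice in sums over the edges at its node. The relaxation is
\[
L(w)=\max\{w\cdot x:\ x\in[0,1]^V,\ x_i+x_j\le1\text{ for all }ij\in E\}.
\]
Replacing $x$ by $1-x$ gives the fractional vertex cover problem, and its dual yields
\[
L(w)=\min\Big\{\sum_{ij\in E}y_{ij}+\sum_is_i:\ y,s\ge0,\ \sum_{j\in\cN(i)}y_{ij}+s_i=w_i\text{ for all }i\Big\}.
\]
Feasible $x$ and $(y,s)$ are both optimal if and only if
\begin{equation}\label{eq:cs}
y_{ij}>0\ \Rightarrow\ x_i+x_j=1,\qquad s_i>0\ \Rightarrow\ x_i=1 .
\end{equation}
Extreme points of LP are half-integral, and some MWIS agrees with any given extreme optimum on its integral coordinates \cite{NT}. When the optimum is unique, every component of $G[H]$ contains an odd cycle. Otherwise $x^*$ could be perturbed in both directions along a bipartition of that component.

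Fix a node $i$. For $u\in\{0,\frac12,1\}$ let $L_u$ be the maximum of $\sum_{j\ne i}w_jx_j$ over feasible $x$ with $x_i=u$. Put $a_i=2(L_0-L_{1/2})$ and $b_i=2(L_{1/2}-L_1)$. These do not depend on $w_i$. By monotonicity and convexity $0\le a_i\le b_i\le\infty$, and by half-integrality
\begin{equation}\label{eq:thr}
L(w)=L_0+\tfrac12(w_i-a_i)_++\tfrac12(w_i-b_i)_+ .
\end{equation}
Each finite $L_u$ is itself an LP value; for instance, $x_i=\frac12$ amounts to deleting $i$ and putting loops at its neighbors. So for integer weights, $a_i$ and $b_i$ are integers or $\infty$.

Max-product sends a message along each direction of each edge, and computes a \emph{bonus} at each node:
\[
\gamma^1_{i\to j}=0,\qquad \gamma^{t+1}_{i\to j}=\Big(w_i-\sum_{k\in\cN(i)-j}\gamma^t_{k\to i}\Big)_+,\qquad B_i^t=w_i-\sum_{k\in\cN(i)}\gamma^t_{k\to i}.
\]

\subsection{Max-product: known properties}

The update reverses order, so $\gamma^1\le\gamma^3\le\dots\le\gamma^4\le\gamma^2$. The last sentence of the next lemma is Theorem~3.1 of \cite{SS}. We need the edge version that precedes it.

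\begin{lemma}\label{lem:sand}
Let $x$ and $(y,s)$ be optimal. If $t$ is odd and $x_j>0$, then $y_{ij}\ge\gamma^t_{i\to j}$. If $t$ is even and $x_j<1$, then $y_{ij}\le\gamma^t_{i\to j}$. Hence $x_j>0$ implies $B_j^t\ge0$ for odd $t$, and $x_j<1$ implies $B_j^t\le0$ for even $t$.
\end{lemma}

\begin{proof}
We use induction, the case $t=1$ being trivial. Let $t$ be even and $x_j<1$. We may assume $y_{ij}>0$, so $x_i>0$ by \eqref{eq:cs}. Then $y_{ij}\le w_i-\sum_{k\ne j}y_{ki}\le w_i-\sum_{k\ne j}\gamma^{t-1}_{k\to i}$. Now let $t$ be odd and $x_j>0$. Then $x_i<1$ and $s_i=0$, so $y_{ij}=w_i-\sum_{k\ne j}y_{ki}\ge w_i-\sum_{k\ne j}\gamma^{t-1}_{k\to i}$; also $y_{ij}\ge0$. The claims on $B_j^t$ follow by summing over the edges at $j$.
\end{proof}

\section{Arbitrary Graphs: Exponential weights and random subgraphs}\label{sec:any}

Let $\xi\in\{0,1\}^V$ be uniform. Call $i$ \emph{open} if $\xi_i=1$ and \emph{closed} otherwise. Then $L(\xi)$ is the value of the unweighted LP on the subgraph induced by the open nodes. Let $\Delta_i\in\{0,\frac12,1\}$ be the increase in $L(\xi)$ when $\xi_i$ changes from $0$ to $1$. It does not depend on $\xi_i$. The main result of this section is the following.

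\begin{theorem}\label{thm:any}
Let $G$ be any finite graph, let $W$ be a vector of i.i.d.\ exponential weights of mean $1$, and let $x^*$ be the LP optimum for $W$. Then
\begin{enumerate}
\item[(a)] $\E L(W)=2\,\E L(\xi)$;
\item[(b)] for each node $i$, $x_i^*$ has the same law as $\Delta_i$;
\item[(c)] $\Pr(x^*\text{ is integral})=\E(-1)^{2L(\xi)}$.
\end{enumerate}
\end{theorem}

On a triangle, for instance, (a) gives $15/8$ and (c) gives $3/4$.

\subsection{Integer weights between Bernoulli and exponential}

For $0\le\rho<1$, let $\E_\rho$ denote expectation under the weights $w=\xi+\Gamma$. Here the $\Gamma_i$ are i.i.d., independent of $\xi$, with $\Pr(\Gamma_i=k)=(1-\rho)\rho^k$ for $k\ge0$. At $\rho=0$ we have $w=\xi$. As $\rho\to1$, the vector $(1-\rho)w$ converges to $W$ in law, with bounded second moments. For a function $\Phi$ of nonnegative integer weights, define
\[
\Lambda\Phi(w)=\sum_{i:\,w_i\ge1}w_i\,[\Phi(w+e_i)-\Phi(w-e_i)] .
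\]

\begin{lemma}\label{lem:flow}
If $\Phi$ grows at most linearly, then $(1-\rho^2)\frac{d}{d\rho}\E_\rho\Phi=\E_\rho\Lambda\Phi$.
\end{lemma}

\begin{lemma}\label{lem:euler}
$\Lambda L=2L$ and $\Lambda(-1)^{2L}=0$.
\end{lemma}

We prove these lemmas after deducing the theorem.

\subsection{Proof of Theorem \ref{thm:any}}

(a) The lemmas give $(1-\rho^2)\frac d{d\rho}\E_\rho L=2\E_\rho L$, so $\E_\rho L=\frac{1+\rho}{1-\rho}\E L(\xi)$. Multiply by $1-\rho$ and let $\rho\to1$, using that $L$ is homogeneous and Lipschitz.

(b) Subtract identity (a) for $G-i$ from identity (a) for $G$. By \eqref{eq:thr} the left side becomes $\frac12\E(e^{-a_i}+e^{-b_i})=\E x_i^*$, and the right side becomes $\E\Delta_i$. Now repeat this with a loop added at $i$, which removes the last term of \eqref{eq:thr}. The left side becomes $\frac12\E e^{-a_i}=\frac12\Pr(x^*_i>0)$. On the right $a_i$ is an integer, and we get $\frac12\Pr(a_i=0)=\frac12\Pr(\Delta_i>0)$. These two equalities determine a law on $\{0,\frac12,1\}$.

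(c) By the lemmas, $\E_\rho(-1)^{2L}$ does not depend on $\rho$. The weights for which a given extreme point $x$ is the unique optimum form an open cone, and these cones cover almost all weights. So as $\rho\to1$, with probability tending to $\Pr(x^*=x)$ the vector $\Gamma$ is such that $x$ is optimal for $\Gamma+\xi$ whatever $\xi$ is. For such $\Gamma$, the average of $(-1)^{2x\cdot(\Gamma+\xi)}$ over $\xi$ is $1$ if $x$ is integral and $0$ otherwise. \qed

\subsubsection{Remaining proofs}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
The generating function of $w_i$ is $F(z)=\frac{(1-\rho)(1+z)}{2(1-\rho z)}$. Differentiation gives $(1-\rho^2)\partial_\rho F=(z^2-1)\partial_zF$. Since $(z^2-1)\partial_zz^k=k(z^{k+1}-z^{k-1})$, comparing coefficients proves the lemma for one node. The product rule gives the general case. The geometric tails justify differentiating term by term.
\end{proof}

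\begin{proof}[Proof of Lemma \ref{lem:euler}]
Let $x_i^+$ and $x_i^-$ be the largest and smallest values of $x_i$ over all optima for $w$. They are the right and left derivatives of $L$ in $w_i$. The breakpoints in \eqref{eq:thr} are integers, so
\[
L(w+e_i)=L(w)+x_i^+,\qquad L(w-e_i)=L(w)-x_i^-\quad(w_i\ge1).
\]
Fix an optimal $(y,s)$. By \eqref{eq:cs}, if $y_{ij}>0$ then $x_i^+=1-x_j^-$ and $x_i^-=1-x_j^+$. If $s_i>0$ then $x_i^\pm=1$. Also, for any numbers $u_i$,
\[
\sum_iw_iu_i=\sum_{ij\in E}y_{ij}(u_i+u_j)+\sum_is_iu_i .
\]
Taking $u_i=x_i^++x_i^-$ gives $\Lambda L=2\sum y_{ij}+2\sum s_i=2L$. Next take $u_i=(-1)^{2x_i^+}-(-1)^{2x_i^-}$. Every term on the right then vanishes, and $\Lambda(-1)^{2L}=(-1)^{2L}\sum_iw_iu_i=0$.
\end{proof}

\section{LP for Random Weighted Graphs}\label{sec:random}

From now on $G$ is $G(n,c/n)$ or $G(n,r)$, and $W$ denotes the weight of one node. The local limit of $G$ is a Galton--Watson tree. Its root has $D$ children and every other node has $\hat D$ children. Both are Poisson$(c)$ in the first model; in the second, $D=r$ and $\hat D=r-1$. Thus $\kappa=\E D$, and we put $\hat\kappa=\E\hat D$.

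For a law $\nu$ on $[0,\infty)$, let $X_\nu$ be a sample from $\nu$. Let $\Sigma_\nu$ and $\hat\Sigma_\nu$ be sums of $D$ and $\hat D$ samples, all variables being independent. Let $T\nu$ be the law of $(W-\hat\Sigma_\nu)_+$. A \emph{two-cycle} is a pair $(\mu,\nu)$ with $\mu=T\nu$ and $\nu=T\mu$; we allow $\mu=\nu$. By the Schauder--Tychonoff theorem, applied to the laws stochastically below that of $W$, the map $T$ has a fixed point. With $X_\mu$ and $X_\nu$ independent, define
\[
\Psi(\mu,\nu)=\tfrac12\E(W-\Sigma_\mu)_++\tfrac12\E(W-\Sigma_\nu)_++\tfrac\kappa2\,\E\min(X_\mu,X_\nu).
\]

\subsection{Results}

\noindent{\bf General weights.} The first result needs no assumption on the form of the weight law.

\begin{theorem}\label{thm:gen}
Let the weights be i.i.d., nonnegative and atomless, with finite mean.
\begin{enumerate}
\item[(a)] $L/n$ converges in probability to $\ell$, the maximum of $\Psi$ over all two-cycles.
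\item[(b)] Let $\nu$ be any fixed point of $T$. If $\Psi(\nu,\nu)=\ell$, then $(L-I)/n\to0$ in probability. Otherwise $L-I\ge(\ell-\Psi(\nu,\nu)-o(1))n$ with high probability.
\item[(c)] If every maximizing two-cycle has $\mu=\nu$, then $|H|/n\to0$ in probability.
\end{enumerate}
\end{theorem}

\noindent{\bf Max-product finds the LP optimum.} For exponential weights, the average of two consecutive max-product estimates recovers $x^*$ even when they oscillate. Let $\hat x_i^t=\frac12(\bone_{B_i^t>0}+\bone_{B_i^{t+1}>0})$.

\begin{theorem}\label{thm:mp}
For exponential weights, any $c>0$ or $r\ge2$, and a uniformly random node $i$,
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\Pr(x_i^*\ne\hat x_i^t)=0 .
\]
Moreover, $|H|/n\to f(q_-)-f(q_+)$ in probability.
\end{theorem}

\noindent{\bf Exact tightness.} Below the threshold, the only obstructions are short odd cycles.

\begin{theorem}\label{thm:sub}
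For exponential weights and $\lambda\le1$, we have $\Pr(H=\emptyset)\to e^\lambda\sqrt{(1-\lambda)/(1+\lambda)}$. If $\lambda<1$, then $\E|H|=O(1)$.
\end{theorem}

\subsubsection{Outline of proof}

The LP is an MWIS problem on the bipartite double cover, so its value follows from \cite{LLM}. Shifting the weights on the two sides of the cover gives information on $x^*$. Interpolation bounds $I/n$ by $\Psi(\nu,\nu)$. When this bound equals $\ell$, we turn $\nu$ into an optimal half-integral solution whose fractional part is nearly a forest, and round it.

For Theorem~\ref{thm:mp} we must rule out that LP is integral on many nodes where max-product oscillates. Theorem~\ref{thm:any} moves this question to the unweighted problem. There, adding one node gives an exact equation, and convexity finishes the argument. For Theorem~\ref{thm:sub} we show that long fractional paths are exponentially unlikely, and then count short odd cycles.

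\appendix

\section{Proofs of Theorems \ref{thm:gen}, \ref{thm:mp}, \ref{thm:sub} and \ref{thm:main}}

\subsection{Useful properties}

We use the following standard facts \cite{vdH,Jan}.
\begin{enumerate}
\item[(P1)] $G$ converges locally in probability to the Galton--Watson tree, and its degrees are uniformly integrable. The same holds for the $r$-regular pairing model.
\item[(P2)] Given its degrees, $G$ is the pairing model conditioned to be simple. When $\sum_id_i^2=O(n)$, which holds with high probability, the probability of being simple is bounded away from zero.
\item[(P3)] The numbers of cycles of lengths $k=3,\dots,K$ converge to independent Poisson variables of means $\hat\kappa^k/2k$. The trees hanging from their nodes converge to independent Galton--Watson trees. Each cycle node has $D'$ children, where $D'$ is Poisson$(c)$ or $r-2$.
\end{enumerate}

A \emph{tree solution} is a measurable $[0,1]$-valued function $z$ of the rooted weighted tree such that almost surely $z_i+z_j\le1$ on every edge. Here $z_i$ is the value when the root is moved to $i$. Its \emph{value} is $\E[Wz]$, where $W$ is the weight of the root.

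A tree solution can be transferred to $G$. Let $z^R$ be its conditional expectation given the depth-$R$ neighborhood, and set $z^R=0$ on neighborhoods that are not trees. The vector with entries $\min(z_i^R,1-\max_{j\in\cN(i)}z_j^R)$ is feasible on any graph. On the tree it converges almost surely to $z$ as $R\to\infty$. Hence
\begin{equation}\label{eq:transfer}
\E[Wz]\le\liminf\E L/n .
\end{equation}
If $z$ is half-integral, we first round $z^R$ to the nearest half-integer. The transferred vector is then half-integral too.

For exponential weights the recursion becomes scalar, as observed in \cite{GNS}. Let $\mu_q$ be the law on $[0,\infty)$ with tail $2qe^{-x}$. If $\E e^{-X_\nu}=1-q$, as holds for $\nu=\mu_q$, then memorylessness gives
\[
T\nu=\mu_{h(q)},\qquad \Pr(W>\Sigma_\nu)=\E(W-\Sigma_\nu)_+=f(q).
\]
So on the tree $\gamma^t$ has law $\mu_{q_t}$, where $q_1=0$ and $q_{t+1}=h(q_t)$. With the weights $\xi$, it is Bernoulli$(q_t)$. We have $q_t\uparrow q_-$ along odd $t$, $q_t\downarrow q_+$ along even $t$, and $h(q_\pm)=q_\mp$.

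\begin{lemma}\label{lem:scalar}
We have $\lambda<1$ if $c<2e$ or $r\le4$, $\lambda=1$ if $c=2e$, and $\lambda>1$ otherwise. If $\lambda\le1$ then $q_-=q_+$. If $\lambda>1$ then $q_-<q_0<q_+$, and for exponential weights the two-cycles maximizing $\Psi$ are exactly $(\mu_{q_\pm},\mu_{q_\mp})$. In all cases $\ell=\frac12(f(q_-)+f(q_+))+\kappa q_-q_+$.
\end{lemma}

\begin{proof}
For $G(n,c/n)$ the first claim follows from $\lambda e^\lambda=c/2$. For $G(n,r)$ we have $\lambda=(r-1)q_0/(1-q_0)$, so $\lambda-1$ has the sign of $q_0-1/r$. This is the sign of $r(1-1/r)^{r-1}-2$, which is negative for $r\le4$ and positive for $r\ge5$.

If $r=2$, then $h$ is an affine contraction and $q_-=q_+$. Otherwise, as a function of $u=h(q)$, the derivative $(h\circ h)'(q)$ is a multiple of $ue^{-cu}$ or of $u^{(r-2)/(r-1)}(1-u)^{r-2}$. Its logarithm has negative second derivative in $u$. So $h(h(q))-q$ has at most three zeros, counted with multiplicity. This function is positive at $0$, negative at $\frac12$, and has derivative $\lambda^2-1$ at $q_0$. It therefore has three distinct zeros exactly when $\lambda>1$, and then it is positive on $(q_0,q_+)$.

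The two-cycles are the pairs $(\mu_q,\mu_{h(q)})$ with $h(h(q))=q$. Put
\[
\psi(q)=\Psi(\mu_q,\mu_{h(q)})=\tfrac12\big(f(q)+f(h(q))\big)+\kappa qh(q).
\]
Since $f'=-2\kappa h$, we get $\psi'(q)=\kappa|h'(q)|\,(h(h(q))-q)$. Thus $\psi(q_-)=\psi(q_+)>\psi(q_0)$ when $\lambda>1$.
\end{proof}

\subsection{The value of LP: Theorem \ref{thm:gen}(a) and (c)}

For $|\alpha|,|\beta|\le1$, let
\[
L_{\alpha,\beta}=\tfrac12\max\Big\{\sum_{i\in U}(W_i+\alpha)+\sum_{i\in U'}(W_i+\beta)\Big\},
\]
where $U,U'\subseteq V$ have no edge with one end in $U$ and the other in $U'$. This is half the weight of an MWIS of the bipartite double cover of $G$. The vector $\frac12(\bone_U+\bone_{U'})$ is feasible for LP, and we may take $U=\{x^*>0\}$ and $U'=\{x^*=1\}$. Hence $L_{0,0}=L$, and
\begin{equation}\label{eq:shift}
L_{\alpha,\beta}\ge L+\tfrac\alpha2\,|\{x^*>0\}|+\tfrac\beta2\,|\{x^*=1\}| .
\end{equation}
An \emph{$(\alpha,\beta)$-cycle} is a pair in which $\mu$ is the law of $(W+\alpha-\hat\Sigma_\nu)_+$ and $\nu$ is the law of $(W+\beta-\hat\Sigma_\mu)_+$. Define $\Psi_{\alpha,\beta}$ like $\Psi$, with $W+\alpha-\Sigma_\nu$ and $W+\beta-\Sigma_\mu$ in the first two terms.

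\begin{lemma}\label{lem:value}
\textup{(i)} $L_{\alpha,\beta}/n$ converges in $L^1$ to $\Psi_{\alpha,\beta}(\mu,\nu)$ for some $(\alpha,\beta)$-cycle $(\mu,\nu)$.

\textup{(ii)} Every $(\alpha,\beta)$-cycle satisfies
\[
\Psi_{\alpha,\beta}(\mu,\nu)\le\lim\E L/n+\tfrac\alpha2\Pr(W+\alpha>\Sigma_\nu)+\tfrac\beta2\Pr(W+\beta>\Sigma_\mu).
\]
\end{lemma}

\begin{proof}
(i) First give the two sides of the double cover bounded nonnegative integer weights $W^A$ and $W^B$. An \emph{allocation} puts nonnegative integers on the edges, with sum at most the weight at each node. The double cover converges locally to the Galton--Watson tree with i.i.d.\ weights on each side. We apply Theorem~1 of \cite{LLM}, with edge capacities larger than all weights. It states that the maximum total of an allocation, divided by $n$, converges to
\[
\inf\Big\{\E\min(W^A,\Sigma_\nu)+\E\Big[\Big(W^B-\sum_{i=1}^D\Big(W^B-\sum_{j\ne i}Y_j\Big)_+\Big)_+\bone_{D\ge1}\Big]\Big\}.
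\]
Here the $Y_j$ are i.i.d.\ with law $\mu$. The infimum is over integer laws such that $\mu$ is the law of $(W^A-\hat\Sigma_\nu)_+$ and $\nu$ is the law of $(W^B-\hat\Sigma_\mu)_+$.

Put $R=W^B-\sum_jY_j$. Checking the cases $R\ge0$ and $R<0$ shows that the quantity in square brackets equals $W^B-R_+-\sum_i\min(Y_i,(R+Y_i)_+)$. By size-biasing, the last sum has mean $\kappa\E\min(X_\mu,X_\nu)$. By the K\H{o}nig--Egerv\'ary theorem, the weight of the MWIS is the total weight minus the maximum allocation. Divided by $n$, it therefore converges to
\[
\sup\big\{\E(W^A-\Sigma_\nu)_++\E(W^B-\Sigma_\mu)_++\kappa\E\min(X_\mu,X_\nu)\big\}.
\]
Apply this, after scaling, to $(W+\alpha)_+$ and $(W+\beta)_+$ truncated at $k$ and rounded down to multiples of $1/k$. The error in $L_{\alpha,\beta}/n$ tends to zero in $L^1$ as $k\to\infty$, uniformly in $n$. Near-maximizing pairs are stochastically dominated by $W+1$. So a subsequence converges to an $(\alpha,\beta)$-cycle, and the functional converges along it.

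(ii) Fix a directed edge $i\to j$ of the tree. Feed i.i.d.\ samples into its branch at depth $t$, from $\mu$ if $t$ is even and from $\nu$ if $t$ is odd. Run the message recursion toward $j$, with the shifts $\alpha$ and $\beta$ alternating and $\alpha$ at $i$. Given the weighted tree, the law of the output is a martingale in $t$ with mean $\mu$. Call its limit $m_{i\to j}$, and define $m'_{i\to j}$ symmetrically, with mean $\nu$. These laws depend only on the branch of $i\to j$. They satisfy the recursion: $m_{i\to j}$ is the law of $(W_i+\alpha-\sum_{k\ne j}X'_{k\to i})_+$ for independent $X'_{k\to i}\sim m'_{k\to i}$, and symmetrically for $m'$.

Given the weighted tree, and with independent summands, put
\[
z_i=\Pr\Big(W_i+\alpha>\sum_kX'_{k\to i}\Big),\qquad z_i'=\Pr\Big(W_i+\beta>\sum_kX_{k\to i}\Big).
\]
On an edge $ij$ we have $z_i=\Pr(X_{i\to j}>X'_{j\to i})$ and $z'_j=\Pr(X'_{j\to i}>X_{i\to j})$, with the two variables independent. So $z_i+z_j'\le1$, and $\frac12(z+z')$ is a tree solution. By size-biasing,
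\[
\E[(W+\alpha)z]=\E(W+\alpha-\Sigma_\nu)_++\kappa\E[X_\nu\bone_{X_\mu>X_\nu}],
\]
and symmetrically for $z'$. Since $W$ is atomless, $\mu$ and $\nu$ have no atoms except at $0$. Adding the two equations gives
\begin{equation}\label{eq:val}
\Psi_{\alpha,\beta}(\mu,\nu)=\tfrac12\E[W(z+z')]+\tfrac\alpha2\E z+\tfrac\beta2\E z' .
\end{equation}
Now apply \eqref{eq:transfer}.
\end{proof}

Taking $\alpha=\beta=0$ proves Theorem~\ref{thm:gen}(a). Next apply \eqref{eq:shift} and the lemma with shifts $(\eps\alpha,\eps\beta)$, and divide by $\eps/2$. As $\eps\downarrow0$, a subsequence of the cycles from (i) converges to a two-cycle with $\Psi=\ell$. The probabilities in (ii) converge along it because $W$ is atomless. So, for a uniformly random node $i$,
\begin{equation}\label{eq:dir}
\limsup_n\big[\alpha\Pr(x_i^*>0)+\beta\Pr(x_i^*=1)\big]\le\max\big[\alpha\Pr(W>\Sigma_\nu)+\beta\Pr(W>\Sigma_\mu)\big],
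\end{equation}
where the maximum is over the two-cycles that maximize $\Psi$. The choice $(\alpha,\beta)=(1,-1)$ proves Theorem~\ref{thm:gen}(c). Only (P1) was used, so \eqref{eq:dir} also holds in the pairing model.

\subsection{The integrality gap: Theorem \ref{thm:gen}(b)}

The second assertion of (b) follows from (a) and the next lemma.

\begin{lemma}\label{lem:rs}
For every law $\nu$ of finite mean, $I/n\le\Psi(\nu,\nu)+o(1)$ with high probability.
\end{lemma}

\begin{proof}
By truncation we may assume $W\le M$. Then $I$ is concentrated by Azuma's inequality. By (P2), it suffices to bound $\E I$ in a pairing model with $N=(\kappa+o(1))n$ half-edges and degrees converging to $D$.

Join $m$ uniformly random pairs of half-edges. Give $k$ other uniformly random half-edges independent \emph{fields} of law $\nu$, and subtract each field from the weight of its node. Let $F(m,k)\in[0,Mn]$ be the expected MWIS weight of the result. There remain $P=N-2m-k$ free half-edges.

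Let $Y_i\in[0,M]$ be the loss in MWIS weight caused by deleting node $i$. A new field $X$ at $i$ costs $\min(X,Y_i)$, and a new edge $ij$ costs $\min(Y_i,Y_j)$. Let $\phi(x)$ be the fraction of free half-edges whose node has $Y_i>x$, and let $\bar\nu(x)=\Pr(X_\nu>x)$. Then
\[
F(m,k+1)=F(m,k)-\E\int\phi\bar\nu,\qquad F(m+1,k)\le F(m,k)-\E\int\phi^2+\frac M{P-1}.
\]
Since $\phi^2\ge2\phi\bar\nu-\bar\nu^2$, it follows that
\[
F(m,k+1)\ge\tfrac12\big[F(m+1,k)+F(m,k)\big]-\tfrac12\int\bar\nu^2-\frac M{2(P-1)} .
\]
Start at $(0,k_0)$ with $k_0=N-\lceil n^{2/3}\rceil$. Repeatedly move from $(m,k+1)$ to $(m+1,k)$ or $(m,k)$, with equal probability. The number of free half-edges performs a simple random walk. With probability $1-o(1)$ it stays above $n^{2/3}/2$ until $k=0$; stop if it does not. Summing the inequality along the walk, and using $F(m,0)\ge F(N/2,0)=\E I$, gives
\[
\E I\le F(0,k_0)+\tfrac N2\int\bar\nu^2+o(n).
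\]
Finally $F(0,k_0)=n\E(W-\Sigma_\nu)_++o(n)$, and $\int\bar\nu^2$ is the mean of the minimum of two independent samples from $\nu$.
\end{proof}

For the first assertion we need an elementary inequality.

\begin{lemma}\label{lem:var}
Let $X,X'$ be independent with $\Pr(X>X')=\Pr(X<X')=\frac12$, and let $\sigma=\sgn(X-X')$. Put $\tau=\E[\E(\sigma|X)^2]$ and $\tau'=\E[\E(\sigma|X')^2]$. Then $\tau+\tau'\ge\frac12$.
\end{lemma}

\begin{proof}
Take two independent copies of each variable and put $\sigma_{ab}=\sgn(X_a-X'_b)$. Let $Q=\sigma_{11}-\sigma_{12}-\sigma_{21}+\sigma_{22}$ and $\Pi=\sigma_{11}\sigma_{12}\sigma_{21}\sigma_{22}$. Expanding gives $\E Q^2=4(1-\tau-\tau')$. The value $|Q|=4$ would require a cycle of strict inequalities, so $Q^2=2(1-\Pi)$. Also $\E\Pi=\E[\E(\sigma_{11}\sigma_{21}|X_1,X_2)^2]\ge0$. Hence $\E Q^2\le2$.
\end{proof}

Suppose now that $T\nu=\nu$ and $\Psi(\nu,\nu)=\ell$. In the proof of Lemma~\ref{lem:value}(ii) we then have $m=m'$ and $z=z'$. By \eqref{eq:val}, $z$ is a tree solution of value $\ell$.

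\emph{Step 1: a half-integral optimum.} For $0<\eta<1$, the function $\frac12(\bone_{z>\eta}+\bone_{z\ge1-\eta})$ is a tree solution, so its value is at most $\ell$. These functions average to $z$ over $\eta$, so almost all of them have value $\ell$. Letting $\eta\uparrow\frac12$ shows that $\bar z=\bone_{z>1/2}+\frac12\bone_{z=1/2}$ is a tree solution of value $\ell$. Let $\mathcal F$ be the forest induced by $\{z=\frac12\}$.

\emph{Step 2: the infinite components of $\mathcal F$ have mean degree at most two.} Condition on the weighted tree. By Kolmogorov's extension theorem there are random messages $X_{i\to j}\sim m_{i\to j}$ that satisfy the max-product recursion, and such that the messages entering any finite subtree are independent. Put $\sigma_i=1$ if $W_i>\sum_kX_{k\to i}$, and $\sigma_i=-1$ otherwise. On an edge $ij$ of $\mathcal F$, each of $X_{i\to j}$ and $X_{j\to i}$ exceeds the other with probability $\frac12$. So $\sigma_i=-\sigma_j=\sgn(X_{i\to j}-X_{j\to i})$ almost surely.

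On a component $K$ of $\mathcal F$, all the $\sigma_i$ are thus equal to $\pm\sigma$ for a single sign $\sigma$ of mean zero. For directed edges of $K$ put $\tau_{i\to j}=\E[\E(\sigma|X_{i\to j})^2]$, and call $i\to j$ \emph{heavy} if $\tau_{i\to j}\ge\frac14$. We have three facts.
\begin{itemize}
\item Every edge of $K$ has a heavy direction, by Lemma~\ref{lem:var}.
\item At most four heavy edges enter any finite subtree of $K$. Indeed, the corresponding variables $\E(\sigma|X_{i\to j})$ are independent and centered, so Bessel's inequality bounds the sum of their $\tau$'s by $1$.
\item If $k\to i$ is heavy and $j\ne k$ is a neighbor of $i$ in $K$, then $i\to j$ is heavy. Indeed $\E(\sigma|X_{i\to j},X_{k\to i})=\E(\sigma|X_{i\to j})$, so $\tau_{k\to i}\le\tau_{i\to j}$ by Jensen's inequality.
\end{itemize}
If three nodes of $K$ were each entered by three heavy edges, at least five heavy edges would enter the subtree that they span. So $K$ has at most two such nodes. By mass transport \cite{AL}, an infinite component almost surely has none.

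Let each edge of an infinite component split a unit mass equally among the heads of its heavy directions. If two heavy edges enter a node, both are heavy in both directions, by the third fact. So every node receives at most $1$. By mass transport, the mean degree in the infinite components is at most two. Finite components are trees. Writing $K$ for the component of the root $o$, we conclude that
\begin{equation}\label{eq:rank}
\E\Big[\Big(\tfrac12\deg_{\mathcal F}(o)-1+\frac1{|K|}\Big)\bone_{o\in\mathcal F}\Big]\le0 .
\end{equation}

\emph{Step 3: rounding.} Transfer $\bar z$ to $G$ with a large radius $R$. This gives a feasible half-integral vector of expected weight at least $(\ell-\eps_R-o(1))n$, where $\eps_R\to0$ as $R\to\infty$. Consider the subgraph induced by its fractional nodes. The sum of $\frac12\deg-1+1/|K|$ over these nodes is the cycle rank of this subgraph. The term $1/|K|$ is a uniform limit of local functions. So by (P1) and \eqref{eq:rank}, the expected cycle rank is at most $(\eps'_R+o(1))n$, where $\eps'_R\to0$.

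Deleting at most as many nodes as the cycle rank leaves a forest. By uniform integrability of the weights, the loss per node vanishes as $R\to\infty$. The heavier color class of this forest, together with the nodes of mass $1$, is an independent set. Hence $\liminf\E I/n\ge\ell$. As $I\le L$, this proves Theorem~\ref{thm:gen}(b). \qed

\subsection{Proof of Theorem \ref{thm:mp}}

By (P1), $\Pr(B_i^t>0)\to f(q_t)$ and $\Pr(B_i^t=0)\to0$. In view of Lemma~\ref{lem:sand}, the first claim follows once we show
\begin{equation}\label{eq:goal}
\liminf\Pr(x_i^*>0)\ge f(q_-),\qquad\limsup\Pr(x_i^*=1)\le f(q_+).
\end{equation}
The second claim then follows too, because the fraction of nodes with $\hat x_i^t=\frac12$ converges in probability to $|f(q_t)-f(q_{t+1})|$. If $q_-=q_+$, then \eqref{eq:goal} is immediate from Lemma~\ref{lem:sand}. So assume $\lambda>1$. By (P2) we may replace $G(n,r)$ by the pairing model.

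Apply Theorem~\ref{thm:any}(b) conditionally on $G$. It lets us replace $x_i^*$ by $\Delta_i$ in \eqref{eq:goal}. Inequality \eqref{eq:dir} with $\alpha=\beta=-1$, together with Lemma~\ref{lem:scalar}, gives
\begin{equation}\label{eq:low}
\liminf\big[\Pr(\Delta_i>0)+\Pr(\Delta_i=1)\big]\ge f(q_-)+f(q_+).
\end{equation}
Let $S$ be the set of open nodes. For $j\in S$, $\Delta_j$ is the least mass of $j$ in an optimum of the unweighted LP on $G[S]$. Put $S_1=\{j\in S:\Delta_j=1\}$ and $S_+=\{j\in S:\Delta_j>0\}$. Both sets depend only on $G[S]$, and $S_1$ is independent.

\begin{lemma}\label{lem:cav}
Let $i$ be closed and have no loop. Then $\Delta_i>0$ if and only if $i$ has no neighbor in $S_1$. If $\Delta_i=1$, then $i$ has no neighbor in $S_+$.
\end{lemma}

\begin{proof}
By \eqref{eq:thr}, $\Delta_i>0$ exactly when some optimum on $G[S]$ is at most $\frac12$ on $\cN(i)$. Likewise $\Delta_i=1$ exactly when some optimum vanishes on $\cN(i)$. So it suffices to find an optimum that is at most $\frac12$ outside $S_1$. The average of all extreme optima is less than $1$ outside $S_1$. Replace each of its coordinates in $(0,1)$ by $\frac12$. This preserves feasibility and \eqref{eq:cs}.
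\end{proof}

In $G(n,c/n)$ let $u=|S_1|/n$ and $v=|S_+|/n$. In the pairing model, let $u$ and $v$ be the fractions of the half-edges of closed nodes that are paired into $S_1$ and $S_+$. Given $S$ and the edges inside it, $u$ and $v$ are determined. In the first model the remaining edges are then independent. In the second, the unpaired half-edges of $S$ are joined to a uniformly random subset of the closed half-edges. Since $\Delta_i$ does not depend on $\xi_i$, Lemma~\ref{lem:cav} gives
\begin{equation}\label{eq:cav}
\Pr(\Delta_i>0)=\E f(u)+o(1),\qquad \Pr(\Delta_i=1)\le\E f(v)+o(1).
\end{equation}

Run max-product with the weights $\xi$, and let $j$ have a tree neighborhood of depth $t$. Changing $\xi_j$ to $\frac12$ does not affect the messages entering $j$ up to time $t$, and makes $\Delta_j$ the optimal mass of $j$. So by Lemma~\ref{lem:sand}, $\Delta_j=1$ if these messages all vanish at an even time $t$. Similarly, $\Delta_j=0$ if one of them is nonzero at an odd time $t$. By (P1), every subsequential limit in law of $(u,v)$ therefore satisfies $q_-\le u\le v\le q_+$. We pass to such a limit and keep the same names.

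\emph{Step 1: $u\in\{q_-,q_+\}$ almost surely, and \eqref{eq:low} is an equality.} In $G(n,c/n)$ we have $\Pr(\Delta_i=1)\to2\E u$, again because $\Delta_i$ does not depend on $\xi_i$. So the sum in \eqref{eq:low} tends to $\E[f(u)+2u]$. The function $f(q)+2q$ is strictly convex and equals $f(q_-)+f(q_+)$ at both $q_-$ and $q_+$. With \eqref{eq:low}, this proves the claim.

In the pairing model, count ordered pairs $(j,k)$ of adjacent nodes with $k$ closed and $\Delta_j>0$. The expected count with $j$ open equals the expected count with $j$ closed. Divided by the number of closed half-edges, the first count is $v$. By Lemma~\ref{lem:cav}, the second has conditional mean $\frac12(1-u)^{r-1}+o(1)$. Therefore $\E v=\E h(u)$.

Now $f$ is convex, and $f=(2h)^{r/(r-1)}$ is a strictly convex function of $h$. With $\theta=f(q_-)-f(q_+)$, the two chord inequalities are
\[
f(v)\le f(q_+)+\theta\,\frac{q_+-v}{q_+-q_-},\qquad f(u)\le f(q_+)+\theta\,\frac{h(u)-q_-}{q_+-q_-}.
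\]
The second is strict unless $u\in\{q_-,q_+\}$. Adding them and taking expectations gives $\E f(u)+\E f(v)\le f(q_-)+f(q_+)$. With \eqref{eq:low} and \eqref{eq:cav}, this proves the claim.

\emph{Step 2: $u\ne q_+$ almost surely.} Fix an odd $t\ge3$. Let $U_t$ be the set of open nodes at which all entering messages vanish at time $t$. Up to $o(n)$ nodes, $S_1\subseteq U_t$. If we replace $S_1$ by $U_t$ in the definition of $u$, the result converges to $q_{t+1}$.

Consider edges $jk$ such that both ends are open, and each end has one further neighbor that sends it $1$ at time $t-1$ and $0$ at time $t$. Require also that the ends have no other neighbors in $G(n,c/n)$, and only closed ones in the pairing model, where $r\ge5$. Then $\gamma^t_{j\to k}=\gamma^t_{k\to j}=0$, so $j,k\in U_t$. Since $q_{t-1}-q_t\ge q_+-q_-$, with high probability there are at least $\delta n$ such edges, where $\delta>0$ does not depend on $t$. Their ends have bounded degree, and in the pairing model each has a closed neighbor. The independent set $S_1$ misses an end of each such edge. Hence $u\le q_{t+1}-\delta'$ for some $\delta'>0$ independent of $t$. Letting $t\to\infty$ gives $u<q_+$.

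Thus $u=q_-$. By \eqref{eq:cav}, $\Pr(\Delta_i>0)\to f(q_-)$, and equality in \eqref{eq:low} gives $\Pr(\Delta_i=1)\to f(q_+)$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:sub}}

Let $\lambda\le1$. Suppose $i$ has two neighbors on a given path or cycle, and call its other neighbors \emph{side} neighbors. For odd $t$ put
\[
J_i^t=\Big[W_i-\sum_{k\text{ side}}\gamma^{t+1}_{k\to i},\ \ W_i-\sum_{k\text{ side}}\gamma^{t}_{k\to i}\Big].
\]
Fix an optimal $(y,s)$, and let $\bar y_i$ be the sum of $y$ over the two path or cycle edges at $i$. By Lemma~\ref{lem:sand},
\begin{equation}\label{eq:J}
x_i^*>0\ \Rightarrow\ \bar y_i\le\max J_i^t,\qquad x_i^*<1\ \Rightarrow\ \bar y_i\ge\min J_i^t .
\end{equation}
In the local limit, $i$ has $D'$ side neighbors. Since $q_-=q_+$, the intervals $J_i^t$ shrink almost surely to points $\tilde W_i$, which are i.i.d.\ and atomless. By memorylessness, $\tilde W_i$ has density $pe^{-x}$ on $(0,\infty)$, where $p=\E(1-q_0)^{D'}$. In both models $\hat\kappa p/2=\lambda$.

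\emph{Short cycles.} Let $C$ be a cycle of odd length $k$. Let $\mathcal K$ be the cone generated by the vectors $e_i+e_j$ over its edges $ij$. These vectors have determinant $\pm2$ and coordinate sum $2$, so $\Pr(\tilde W\in\mathcal K)=2(p/2)^k$. If $C\subseteq H$, then by \eqref{eq:J} the box $\prod_iJ_i^t$ meets $\mathcal K$.

Conversely, suppose the box lies in the interior of $\mathcal K$. Let $\omega_i=\max J_i^t$ if $x_i^*=1$, and $\omega_i=\min J_i^t$ otherwise. Write $\omega=\sum\zeta_{ij}(e_i+e_j)$ with all $\zeta_{ij}>0$. By \eqref{eq:J} and \eqref{eq:cs},
\[
\sum_{ij\in C}\zeta_{ij}(x_i^*+x_j^*-1)=\sum_{i\in C}(x_i^*-\tfrac12)\,\omega_i\ge\sum_{i\in C}(x_i^*-\tfrac12)\,\bar y_i=0 .
\]
So every edge constraint on $C$ is tight. As $C$ is odd, $C\subseteq H$.

Both conditions on the box are local, and both have probability tending to $2(p/2)^k$ as $t\to\infty$. By (P3), the number of odd cycles of length at most $K$ in $G[H]$ is therefore asymptotically Poisson, with mean
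\begin{equation}\label{eq:pois}
\sum_{3\le k\le K,\ k\text{ odd}}\frac{\hat\kappa^k}{2k}\cdot2\Big(\frac p2\Big)^k=\sum_{3\le k\le K,\ k\text{ odd}}\frac{\lambda^k}k .
\end{equation}
If $\lambda=1$ this diverges as $K\to\infty$, so $\Pr(H=\emptyset)\to0$. From now on let $\lambda<1$.

\emph{Long paths.} A \emph{lollipop} is a path together with an edge from its last node to an earlier node, closing a cycle of length at least three.

\begin{lemma}\label{lem:long}
There are $C<\infty$ and $\vartheta<1$ with the following property. For any fixed $A$, all large $n$ and all $k\le A\log n$, the expected number of $k$-node paths in $G[H]$ is at most $Cn\vartheta^k$. The expected number of $k$-node lollipops in $G[H]$ is at most $Ck\vartheta^k$.
\end{lemma}

\begin{proof}
A \emph{block} consists of $m$ consecutive nodes of degree two on a path or lollipop. Call it \emph{admissible} if $\prod_iJ_i^t$ meets the cone generated by $e_1,\ e_1+e_2,\dots,e_{m-1}+e_m,\ e_m$. By \eqref{eq:J}, a block inside $H$ is admissible. The cone is a union of $m+1$ simplicial cones of determinant $\pm1$. Each contains $\tilde W$ with probability at most $p^m2^{-(m-2)}$. So on the tree, the probability $\pi$ of being admissible decreases, as $t\to\infty$, to at most $4(m+1)(p/2)^m$. Since $\lambda<1$, we can fix $m$, $t$ and $\pi'\in(\pi,1)$ with $\hat\kappa^m\pi'<1$.

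By (P2) we may again use the pairing model for $G(n,r)$. In either model, the expected numbers of $k$-node paths and lollipops in $G$ are $O(n\hat\kappa^k)$ and $O(k\hat\kappa^k)$. Condition on the presence of a given one, and choose $k/m-O(1)$ disjoint blocks in it.

Explore the side branches of one block at a time, to depth $t+1$. Stop exploring a block after $M$ nodes, or on a \emph{collision}, meaning an edge to a node already seen. The nodes of the path or lollipop count as seen. A collision touches at most one unexplored block, which we then discard. A block \emph{passes} unless its exploration is completed without collision and shows it to be inadmissible.

Only $O(\log n)$ nodes are ever seen. So, given the past, the exploration of a block agrees with the tree model up to total variation $o(1)$, and has a collision with probability $o(1)$. Fix $\eps<\pi'-\pi$. For large $M$ and $n$, a block passes without collision with conditional probability at most $\pi+\eps$.

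Let $P_j$ be the supremum, over all pasts, of the probability that all explored blocks pass when at least $j$ blocks remain. Then $P_j\le(\pi+\eps)P_{j-1}+o(1)P_{j-2}$. By induction, $P_j\le(\pi')^{j-1}$ for large $n$. The lemma follows with $\vartheta=\hat\kappa(\pi')^{1/m}$.
\end{proof}

Every component of $G[H]$ contains an odd cycle, so every node of $H$ is the first node of a lollipop in $G[H]$. Choose $k_1=O(\log n)$ with $n^2\vartheta^{k_1}\le1$. By the lemma, $G[H]$ contains a $k_1$-node path with probability at most $C/n$. If it contains none, all its lollipops have fewer than $k_1$ nodes. Hence
\[
\E|H|\le C+C\sum_kk\vartheta^k=O(1).
\]
Likewise, $G[H]$ contains a cycle longer than $K$ with probability at most $C/n+C\sum_{k>K}k\vartheta^k$. Finally, $H=\emptyset$ exactly when $G[H]$ has no odd cycle. Letting $K\to\infty$ in \eqref{eq:pois} gives
\[
\Pr(H=\emptyset)\to\exp\Big(\lambda-\tfrac12\log\frac{1+\lambda}{1-\lambda}\Big)=e^\lambda\sqrt{\frac{1-\lambda}{1+\lambda}} .
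\]
This proves Theorem~\ref{thm:sub}. \qed

\subsection{Proof of Theorem \ref{thm:main}: putting things together}

The limit of $|H|/n$ is given by Theorem~\ref{thm:mp}. The limit of $L/n$ is given by Theorem~\ref{thm:gen}(a) and Lemma~\ref{lem:scalar}. That lemma also identifies cases (a), (b) and (c) with $\lambda<1$, $\lambda=1$ and $\lambda>1$. Parts (a) and (b) now follow from Theorem~\ref{thm:sub}, together with $q_-=q_+$. In case (c) we have $q_-<q_+$, so the limit of $|H|/n$ is positive. Theorem~\ref{thm:gen}(b) with $\nu=\mu_{q_0}$ gives $L-I\ge\delta n$ with high probability, for any $\delta$ less than $\psi(q_+)-\psi(q_0)>0$. \qed

\end{document}
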